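\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\title[Irregular K-contact forms]{A short proof of the classification of irregular K-contact forms in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A K-contact form is irregular if some orbit of its Reeb flow is not closed. Bellini proved that a closed three-manifold with such a form is a lens space with exactly two closed Reeb orbits, and classified these forms by the two periods. We give a short proof of both results. From a single minimizing geodesic we write down a map from an ellipsoid to the manifold which preserves the contact forms. Such a map is automatically a covering, and its deck group is cyclic. The same map computes the two integrals which enter the small-time heat trace of the sub-Laplacian.
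\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\noindent
Throughout the paper $M$ is a closed connected three-manifold. Let $\alpha$ be a contact form on $M$, with contact structure $\xi=\ker\alpha$ and Reeb field $R$, so that
\[
\alpha(R)=1,\qquad \iota_Rd\alpha=0.
\]
When $M$ is oriented, $\alpha$ is \emph{positive} if $\alpha\wedge d\alpha>0$. The form is \emph{K-contact} if the flow of $R$ preserves a Riemannian metric, and \emph{irregular} if this flow has a non-periodic orbit. A \emph{strict contactomorphism} is a diffeomorphism which pulls back one contact form to another. Our aim is to give an elementary proof of the following two theorems of Bellini \cite[Thms.\,1.1 and 1.2]{Bellini}.

\begin{theorem}\label{thm:main}
If $M$ carries an irregular K-contact form $\alpha$, then $M$ is diffeomorphic to a lens space. The Reeb flow of $\alpha$ has exactly two periodic orbits, and their minimal periods are rationally independent.
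\end{theorem}

\begin{theorem}\label{thm:count}
Fix coprime integers $p>0$ and $q$, and rationally independent numbers $\tau_0,\tau_1>0$. Consider the positive irregular K-contact forms on $L(p,q)$ whose periodic Reeb orbits have minimal periods $\tau_0$ and $\tau_1$. They fall into exactly one strict contactomorphism class if $q^2\equiv1\bmod p$, and into exactly two classes otherwise.
\end{theorem}

We deduce both theorems from one statement. Let $\lambda=\frac12\sum_{j=0}^1(x_j\,dy_j-y_j\,dx_j)$ be the Liouville form of $\C^2$. For $a_0,a_1>0$ it restricts to a contact form on the ellipsoid
\[
E(a_0,a_1)=\Big\{(z_0,z_1)\in\C^2\,:\,\frac{|z_0|^2}{2a_0}+\frac{|z_1|^2}{2a_1}=1\Big\}.
\]
The torus $T^2=(\R/2\pi\Z)^2$ acts on $E(a_0,a_1)$ by $\theta\cdot z=(e^{i\theta_0}z_0,e^{i\theta_1}z_1)$ and preserves $\lambda$.

\begin{theorem}\label{thm:model}
Let $\alpha$ be an irregular K-contact form on $M$. Then $(M,\alpha)$ is strictly contactomorphic to $(E(a_0,a_1)/\Gamma,\lambda)$, for some $a_0,a_1>0$ and some finite subgroup $\Gamma\subset T^2$ acting freely.
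\end{theorem}

The idea is to map the ellipsoid to $M$, instead of looking for charts on $M$. Irregularity provides a second Killing field $X$. Let $\gamma$ be a shortest geodesic from the minimum set of $\alpha(X)$ to its maximum set. At each end of $\gamma$, a combination $Y_j$ of $X$ and $R$ vanishes and rotates the contact plane with unit speed. The map is
\[
\Big(\sqrt{2\alpha(Y_0)|_{\gamma(s)}}\;e^{i\theta_0},\ \sqrt{2\alpha(Y_1)|_{\gamma(s)}}\;e^{i\theta_1}\Big)\ \longmapsto\ e^{\theta_0Y_0+\theta_1Y_1}(\gamma(s)),
\]
where $e^{tY}$ denotes the flow of $Y$. It pulls back $\alpha$ to $\lambda$. It therefore pulls back a volume form to a volume form, so it is a covering. This determines the topology of $M$, the periodic orbits and the contact form all at once.

The proof in \cite{Bellini} determines the cut locus of a periodic orbit, shows that the volume of the tubes around the orbit is a smooth function on $M$, computes the gluing map of two solid tori, and finally normalizes the form in two charts. There is also an older route. The closure of a K-contact Reeb flow is a torus, which with its momentum map was used by Banyaga and Rukimbira to find periodic orbits \cite{Banyaga,Ruk95}. In our setting this torus is two-dimensional \cite{Ruk94}, so one can invoke the classification of contact toric manifolds, begun by Banyaga--Molino and Boyer--Galicki \cite{BG} and completed by Lerman \cite[Thm.\,2.18]{Lerman}. That classification rests on equivariant local normal forms and on a global patching argument. For related work in dimension three see \cite{Belgun} and \cite[Sec.\,7]{Becker}, and see \cite{CGHHL} for arbitrary contact forms with two periodic orbits.

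In view of these works, we do not claim the statement of Theorem~\ref{thm:model} as new. Our contribution is the covering argument, which needs no cut locus, slice theorem, Morse--Bott theory, Moser argument or gluing. Its ingredients are known. Lemma~\ref{lem:X} is the standard starting point of \cite{Banyaga,Ruk95}. Following a geodesic orthogonal to the orbits, and reflecting it at a singular orbit, is a familiar device for actions of cohomogeneity one \cite[Chap.\,6]{AB}. The tangency of such geodesics to $\xi$, and the use of the rotation number to distinguish two forms, appear in \cite{Bellini}.

The proofs of Theorems~\ref{thm:main} and~\ref{thm:model} use only textbook Riemannian geometry. Theorem~\ref{thm:count} uses in addition the classical diffeomorphism classification of lens spaces, which cannot be avoided (Remark~\ref{rmk:necessary}).

\subsection{Application: the heat trace of the sub-Laplacian}
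Let $g$ be a Reeb invariant metric compatible with $\alpha$, in the sense of Section~\ref{sec:prelim}. The local quotients of $M$ by the Reeb flow are then Riemannian surfaces, and their Gaussian curvature defines a function $\kappa$ on $M$. The spectral result \cite[Thm.\,1.4]{Bellini} comes from inserting the following identities in a known heat trace expansion.

\begin{prop}\label{prop:integrals}
Let $\alpha$ be a positive irregular K-contact form on $M\simeq L(p,q)$, with minimal periods $\tau_0,\tau_1$. For every compatible Reeb invariant metric,
\[
\int_M\alpha\wedge d\alpha=p\tau_0\tau_1,\qquad \int_M\kappa\,\alpha\wedge d\alpha=2\pi(\tau_0+\tau_1).
\]
\end{prop}

In \cite{Bellini} the second identity is obtained by approximating with periodic flows and applying the orbifold Gauss--Bonnet theorem. Here it is an integration along $\gamma$. We also point out a numerical factor in the expansion which needs correcting (Remark~\ref{rmk:constant}).

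\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains two lemmas on Killing fields, and Section~\ref{sec:lens} describes the quotients of ellipsoids. Theorems~\ref{thm:model} and~\ref{thm:main} are proved in Section~\ref{sec:cover}, and Theorem~\ref{thm:count} in Section~\ref{sec:count}. Section~\ref{sec:heat} treats the application.

\section{Symmetries of K-contact manifolds}\label{sec:prelim}
In this section $\alpha$ is an irregular K-contact form on $M$. We construct a second Killing field and describe it near the points where it is parallel to $R$.

\subsection{Compatible metrics}
A metric $g$ is \emph{compatible} with $\alpha$ if $g(R,\cdot)=\alpha$ and $d\alpha|_\xi$ is the area form of $g|_\xi$. A compatible Reeb invariant metric exists: restrict any Reeb invariant metric to $\xi$, multiply it by the positive function which makes its area form equal to $d\alpha|_\xi$, and declare $R$ to be a unit normal to $\xi$. Each step preserves Reeb invariance. We fix such a metric $g$, and use the following standard facts.
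\begin{itemize}
\item[(R1)] The isometries of $(M,g)$ form a compact Lie group acting smoothly on $M$ \cite{MS}.
\item[(R2)] An isometry which fixes a point, and whose differential there is the identity, is the identity.
\item[(R3)] If $K$ is a Killing field and $\gamma$ is a geodesic, then $g(K,\dot\gamma)$ is constant.
\end{itemize}

\subsection{A momentum map and its critical points}

\begin{lemma}\label{lem:X}
There is a Killing field $X$, commuting with $R$ and preserving $\alpha$, such that the function $f=\alpha(X)$ has minimum $0$ and maximum $1$. It satisfies
\begin{equation}\label{eq:df}
df=-\iota_Xd\alpha.
\end{equation}
In particular $f$ is invariant under the flows of $R$ and $X$, and $x$ is a critical point of $f$ if and only if $X_x=f(x)R_x$.
\end{lemma}
\begin{proof}
By (R1), the closure of the Reeb flow in the isometry group is a torus. Its elements preserve $g$ and $R$, hence also $\alpha=g(R,\cdot)$. The Reeb flow is not periodic, so this torus has dimension at least two, and its Lie algebra contains a field $X$ which is not a constant multiple of $R$. Cartan's formula turns $\mathcal L_X\alpha=0$ into \eqref{eq:df}. The last sentence of the statement follows, since $R$ spans $\ker d\alpha$. If $f$ were constant we would get $X=fR$, which is excluded. It remains to replace $X$ by $(X-(\min f)R)/(\max f-\min f)$.
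\end{proof}

We regard each plane $\xi_x$, with the metric $g$ and the orientation $d\alpha$, as a Hermitian line.

\begin{lemma}\label{lem:rotation}
Let $x$ be a critical point of $f$. There is a nonzero constant multiple $Y$ of $X-f(x)R$ with the following properties.
\begin{itemize}
\item[(i)] The flow of $Y$ is $2\pi$-periodic, and $e^{tY}(\exp_xw)=\exp_x(e^{it}w)$ for all $w\in\xi_x$ and $t\in\R$.
\item[(ii)] There is a smooth rotation invariant function $u:\xi_x\to\R$ with $u(0)=1$ such that
\[
2\alpha(Y)|_{\exp_xw}=u(w)|w|^2,\qquad \forall\,w\in\xi_x.
\]
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ The flow of $Z=X-f(x)R$ fixes $x$ and preserves $g$ and $\alpha$. Its differential at $x$ therefore fixes $R_x$ and acts on $\xi_x$ by $w\mapsto e^{ibt}w$, for some $b\in\R$. Since $Z$ does not vanish identically, (R2) gives $b\neq0$. Set $Y=Z/b$. Then $e^{2\pi Y}$ is the identity by (R2), and the formula holds because isometries commute with the exponential map.

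$(ii)$ Let $(r,\vartheta)$ be polar coordinates on $\xi_x$. The pullback of $d\alpha$ by $\exp_x|_{\xi_x}$ is $k\,r\,dr\wedge d\vartheta$, where $k$ is smooth on $\xi_x$ and $k(0)=1$. Let $H$ be the pullback of $\alpha(Y)$. By $(i)$, $\exp_x$ sends $\partial_\vartheta$ to $Y$. Hence the identity $d(\alpha(Y))=-\iota_Yd\alpha$ pulls back to $dH=k\,r\,dr$. Thus $H$ is rotation invariant and, as $H(0)=0$,
\[
H(w)=|w|^2\int_0^1t\,k(tw)\,dt.
\]
We take for $u$ twice this integral.
\end{proof}

\section{Lens spaces as quotients of ellipsoids}\label{sec:lens}
In this section we describe the model forms. For coprime integers $p>0$ and $q$, let $\Gamma_{p,q}\subset T^2$ be the group generated by $(2\pi/p,2\pi q/p)$. The lens space $L(p,q)$ is $S^3/\Gamma_{p,q}$, oriented by $\lambda\wedge d\lambda$. The case $p=1$ gives $S^3$. The opposite orientation convention replaces $q$ by $-q$, and does not affect Theorem~\ref{thm:count}.

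\begin{lemma}\label{lem:groups}
Every finite subgroup $\Gamma\subset T^2$ acting freely on $E(a_0,a_1)$ is one of the groups $\Gamma_{p,q}$.
\end{lemma}
\begin{proof}
An element with $\theta_0=0$ fixes the circle $\{z_1=0\}$ pointwise. So the first projection is injective on $\Gamma$, and likewise the second. By the first fact $\Gamma$ is cyclic, with a generator $(2\pi/p,2\pi q/p)$ where $p=|\Gamma|$. By the second, $q$ is coprime to $p$.
\end{proof}

Given $\tau_0,\tau_1>0$, we set
\begin{equation}\label{eq:models}
E_{p,q}(\tau_0,\tau_1)=\big(E(a_0,a_1)/\Gamma_{p,q},\,\lambda\big),\qquad a_j=\frac{p\tau_j}{2\pi}.
\end{equation}
Radial projection to $S^3$ commutes with $T^2$ and multiplies $\lambda$ by a positive function. We may therefore view $E_{p,q}(\tau_0,\tau_1)$ as a positive contact form on $L(p,q)$.

\begin{lemma}\label{lem:models}
The form $E_{p,q}(\tau_0,\tau_1)$ is K-contact, and it is irregular if and only if $\tau_0/\tau_1$ is irrational. In that case it has exactly two periodic Reeb orbits, of minimal periods $\tau_0$ and $\tau_1$. The linearized return map of the first one rotates the contact plane, oriented by $d\lambda$, by the angle
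\begin{equation}\label{eq:angle}
\frac{2\pi}{p}\Big(\frac{\tau_0}{\tau_1}-q\Big).
\end{equation}
\end{lemma}
\begin{proof}
The Reeb flow of the ellipsoid is $z\mapsto(e^{it/a_0}z_0,e^{it/a_1}z_1)$. Both this flow and $\Gamma_{p,q}$ preserve the metric induced by $\C^2$, so the quotient is K-contact. Since $\Gamma_{p,q}$ is finite, an orbit in the quotient is periodic exactly when its lifts are. If $a_0/a_1=\tau_0/\tau_1$ is rational, all orbits are periodic. Otherwise only $\{z_1=0\}$ and $\{z_0=0\}$ are. The group acts freely on each of these circles, so their minimal periods in the quotient are $2\pi a_j/p=\tau_j$.

Along $\{z_1=0\}$ the contact plane is $\{0\}\times\C$ with its complex orientation. The time $\tau_0$ flow, followed by the inverse of the generator of $\Gamma_{p,q}$, fixes $z_0$ and rotates $z_1$ by the angle \eqref{eq:angle}.
\end{proof}

\section{Irregular K-contact manifolds are covered by ellipsoids}\label{sec:cover}
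In this section we prove Theorems~\ref{thm:model} and~\ref{thm:main}. Let $\alpha,g,X,f$ be as in Section~\ref{sec:prelim}.

\subsection{A geodesic from the minimum to the maximum}
Let $\rho>0$ be the distance between the disjoint compact sets $f^{-1}(0)$ and $f^{-1}(1)$. Choose a unit speed geodesic $\gamma:\R\to M$ with $f(\gamma(0))=0$ and $f(\gamma(\rho))=1$, and put $h=f\circ\gamma$.

\begin{lemma}\label{lem:geodesic}
The geodesic $\gamma$ is orthogonal to $R$ and to $X$. In particular it is tangent to $\xi$. Moreover $h'>0$ on $(0,\rho)$.
\end{lemma}
\begin{proof}
The Reeb orbit of $\gamma(0)$ lies in $f^{-1}(0)$, so $\dot\gamma(0)\perp R$ by the first variation formula. The field $X$ vanishes at $\gamma(0)$, by Lemma~\ref{lem:X}. The first claim now follows from (R3).

Thus $X-fR$ and the unit vector $\dot\gamma$ are orthogonal vectors of the plane $\xi$, whose area form is $d\alpha$. By \eqref{eq:df},
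\begin{equation}\label{eq:hprime}
|h'|=|d\alpha(X-fR,\dot\gamma)|=|X-fR|\qquad\text{along }\gamma.
\end{equation}
Suppose that $h'(s)=0$ for some $s\in(0,\rho)$. By \eqref{eq:hprime}, $\gamma(s)$ is a critical point of $f$. Let $Y$ be the field given by Lemma~\ref{lem:rotation} at this point. The half turn $e^{\pi Y}$ preserves $f$ and sends $\gamma(s+t)$ to $\gamma(s-t)$, so $h(s+t)=h(s-t)$ for all $t$. Taking $t=\min\{s,\rho-s\}$, we see that $h$ takes one of the values $0,1$ twice on $[0,\rho]$. This contradicts the minimality of $\rho$. Hence $h'$ has no zero in $(0,\rho)$, and it is positive there because $h(0)<h(\rho)$.
\end{proof}

\subsection{The covering map}
Lemma~\ref{lem:rotation}, applied at $x_0=\gamma(0)$ and at $x_1=\gamma(\rho)$, gives two fields
\[
Y_0=a_0X,\qquad Y_1=a_1(R-X),
\]
with $Y_j$ vanishing at $x_j$. We have $\alpha(Y_0)=a_0f$ and $\alpha(Y_1)=a_1(1-f)$. By part $(ii)$ of that lemma each of these functions takes positive values, so $a_0,a_1>0$. The two flows commute and are $2\pi$-periodic. They define an action
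\[
\theta\cdot x=e^{\theta_0Y_0+\theta_1Y_1}(x)
\]
of $T^2$ on $M$, not necessarily effective, which preserves $g$, $\alpha$, $R$, $X$ and $f$. Let $E=E(a_0,a_1)$.

\begin{lemma}\label{lem:Phi}
There is a smooth $T^2$-equivariant map $\Phi:E\to M$ such that $\Phi^*\alpha=\lambda$ and $f\circ\Phi=|z_0|^2/(2a_0)$.
\end{lemma}
\begin{proof}
Define $F:[0,\rho]\times T^2\to E$ and $G:[0,\rho]\times T^2\to M$ by
\[
F(s,\theta)=\Big(\sqrt{2a_0h(s)}\,e^{i\theta_0},\ \sqrt{2a_1(1-h(s))}\,e^{i\theta_1}\Big),\qquad G(s,\theta)=\theta\cdot\gamma(s).
\]
By Lemma~\ref{lem:geodesic}, $F$ is surjective and maps $(0,\rho)\times T^2$ diffeomorphically onto $E^\times=E\cap\{z_0z_1\ne0\}$. The only identifications made by $F$ are that it forgets $\theta_0$ at $s=0$ and $\theta_1$ at $s=\rho$. The map $G$ forgets these angles too, because $Y_j$ vanishes at $x_j$. Hence $G=\Phi\circ F$ for a unique map $\Phi:E\to M$. This map is equivariant, satisfies $f\circ\Phi=|z_0|^2/(2a_0)$, and is smooth on $E^\times$.

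We check smoothness near the circle $\{z_0=0\}$, where $(z_0,\theta_1)$ are coordinates on $E$. Identify $\xi_{x_0}$ with $\C$ so that $\dot\gamma(0)=1$, and write $w=se^{i\theta_0}$ with $s$ small. By Lemma~\ref{lem:rotation},
\[
G(s,\theta)=e^{\theta_1Y_1}(\exp_{x_0}w),\qquad z_0(F(s,\theta))=\sqrt{u(w)}\,w.
\]
The map $w\mapsto\sqrt{u(w)}\,w$ is smooth near $0$, and its differential at $0$ is the identity. It has a smooth local inverse $w(z_0)$, and $\Phi=e^{\theta_1Y_1}(\exp_{x_0}w(z_0))$ is smooth near the circle. The same argument applies near $\{z_1=0\}$, with the indices exchanged, $-\dot\gamma(\rho)=1$ and $w=(\rho-s)e^{i\theta_1}$.

Finally, $G_*\partial_{\theta_j}=Y_j$, while $G_*\partial_s\in\xi$ by Lemma~\ref{lem:geodesic}. Since $\lambda=\frac12\sum_j|z_j|^2d\theta_j$, on $(0,\rho)\times T^2$ we have
\begin{equation}\label{eq:pullback}
G^*\alpha=a_0h\,d\theta_0+a_1(1-h)\,d\theta_1=F^*\lambda.
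\end{equation}
Thus $\Phi^*\alpha=\lambda$ on $E^\times$, and by continuity on $E$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:model} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
The form $\Phi^*(\alpha\wedge d\alpha)=\lambda\wedge d\lambda$ vanishes nowhere. So $\Phi$ is a local diffeomorphism between closed connected manifolds, hence a finite covering. Let $\Gamma\subset T^2$ be the subgroup acting trivially on $M$. By equivariance $\Gamma$ acts on $E$ by deck transformations, so it is finite and acts freely. It remains to show that the induced covering $E/\Gamma\to M$ has a fiber with only one point.

Let $y=\gamma(\rho/2)$, which is not a critical point of $f$. Since $f\circ\Phi=|z_0|^2/(2a_0)$, any two points of $\Phi^{-1}(y)$ have the form $z$ and $\theta\cdot z$ with $\theta\in T^2$, and then $\theta\cdot y=y$. The isometry $\theta$ preserves the fields $R$, $X$ and $\nabla f$. These form a basis of $T_yM$: the first two are independent by Lemma~\ref{lem:X}, and the third is nonzero and orthogonal to both. By (R2), $\theta\in\Gamma$.
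\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:model} and Lemma~\ref{lem:groups}, $(M,\alpha)$ is strictly contactomorphic to some $E_{p,q}(\tau_0,\tau_1)$. In particular $M$ is diffeomorphic to $L(p,q)$. Since $\alpha$ is irregular, Lemma~\ref{lem:models} gives the remaining claims.
\end{proof}

\section{Counting K-contact forms on a lens space}\label{sec:count}
In this section we prove Theorem~\ref{thm:count}. To know which models live on a given lens space we use the following classical result.

\begin{theorem}[\cite{Reidemeister,Brody}]\label{thm:lens}
There is an orientation preserving diffeomorphism $L(p,q)\to L(p',q')$ if and only if $p'=p$ and $q'\equiv q^{\pm1}\bmod p$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Theorem~\ref{thm:model} and Lemmas~\ref{lem:groups} and~\ref{lem:models}, each form in the statement is strictly contactomorphic to some $E_{p',q'}(\tau_0,\tau_1)$. Here we exchange $z_0$ and $z_1$, if necessary, to put the periods in this order. A strict contactomorphism between positive forms preserves orientation. So, by Theorem~\ref{thm:lens}, the models which can be realized as positive forms on $L(p,q)$ are exactly those with $p'=p$ and $q'\equiv q^{\pm1}\bmod p$. By Lemma~\ref{lem:models} they have all the required properties.

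Suppose that $E_{p,q'}(\tau_0,\tau_1)$ and $E_{p,q''}(\tau_0,\tau_1)$ are strictly contactomorphic. The diffeomorphism conjugates the Reeb flows and, since $\tau_0\neq\tau_1$, it matches the two orbits of minimal period $\tau_0$. Their linearized return maps are then conjugate by an orientation preserving linear map. Such a conjugation preserves the angle of a rotation $A$ modulo $2\pi$, because the trace of $A$ gives the cosine and the sign of $d\lambda(v,Av)$, for $v\neq0$, gives the sign of the sine. By \eqref{eq:angle}, $q'\equiv q''\bmod p$.

The classes are therefore in bijection with the set $\{q,q^{-1}\}\subset\Z/p\Z$. This set has one element if $q^2\equiv1\bmod p$, and two otherwise.
\end{proof}

\begin{remark}\label{rmk:necessary}
Theorem~\ref{thm:count} in turn implies the nontrivial part of Theorem~\ref{thm:lens}. Indeed, an orientation preserving diffeomorphism $L(p,q)\to L(p,q')$ with $q'\not\equiv q^{\pm1}$ would pull back $E_{p,q'}(\tau_0,\tau_1)$ to an additional class on $L(p,q)$.
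\end{remark}

\section{The coefficients of the heat trace}\label{sec:heat}
In this section we prove Proposition~\ref{prop:integrals} and recall its spectral consequence. Nothing here is used in the previous sections.

\subsection{Volume and total curvature}

\begin{proof}[Proof of Proposition~\ref{prop:integrals}]
We carry out the construction of Section~\ref{sec:cover} with the given metric. The covering $\Phi$ has $|\pi_1(M)|=p$ sheets, and $2\pi a_j=p\tau_j$ after relabeling the periods. Hence $G$ restricts to a $p$-sheeted covering from $(0,\rho)\times T^2$ onto the complement of the two periodic orbits. By \eqref{eq:pullback},
\[
G^*(\alpha\wedge d\alpha)=a_0a_1h'\,ds\wedge d\theta_0\wedge d\theta_1.
\]
The volume is therefore $4\pi^2a_0a_1/p=p\tau_0\tau_1$.

The surfaces $\{\theta_1=\mathrm{const}\}$ are transverse to $R=Y_0/a_0+Y_1/a_1$, so $(s,\theta_0)$ are coordinates on the local quotients. The component of $Y_0$ in $\xi$ is $a_0(X-fR)$. By Lemma~\ref{lem:geodesic} and \eqref{eq:hprime}, it is orthogonal to $\dot\gamma$ and has length $a_0h'$. The quotient metric is thus $ds^2+(a_0h')^2d\theta_0^2$, and $\kappa=-h'''/h'$. Lemma~\ref{lem:rotation}$(ii)$ gives $h''(0)=1/a_0$ and $h''(\rho)=-1/a_1$. Therefore
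\[
\int_M\kappa\,\alpha\wedge d\alpha=\frac{4\pi^2a_0a_1}{p}\big(h''(0)-h''(\rho)\big)=\frac{4\pi^2(a_0+a_1)}{p}=2\pi(\tau_0+\tau_1).\qedhere
\]
\end{proof}

\subsection{The heat trace}
The sub-Laplacian $\Delta^{sR}$ sends a function to the divergence, with respect to $\alpha\wedge d\alpha$, of the component in $\xi$ of its gradient. As in \cite{Bellini}, we quote its heat trace expansion from \cite{Barilari,BenArous}. We use it only in the following form: there is a universal constant $c$ such that, as $t\to0$,
\begin{equation}\label{eq:heat}
\operatorname{Tr}e^{t\Delta^{sR}}=\frac1{16t^2}\Big(\int_M\alpha\wedge d\alpha+c\,t\int_M\kappa\,\alpha\wedge d\alpha+O(t^2)\Big).
\end{equation}
For an irregular K-contact form, Proposition~\ref{prop:integrals} then gives
\begin{equation}\label{eq:heat2}
\operatorname{Tr}e^{t\Delta^{sR}}=\frac1{16t^2}\Big(p\tau_0\tau_1+2\pi c\,(\tau_0+\tau_1)\,t+O(t^2)\Big).
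\end{equation}
The remark below shows that $c\neq0$. Hence, on a given lens space, the spectrum determines the two periods, which is the conclusion drawn in \cite{Bellini}.

\begin{remark}\label{rmk:constant}
The expansion is stated in \cite{Barilari,Bellini} with $c=1$, and with this value \eqref{eq:heat2} is the formula of \cite[Thm.\,1.4]{Bellini}. However, when $\kappa$ is normalized as the Gaussian curvature of the quotient, the sphere shows that $c=1/4$.

Take the unit sphere $S^3\subset\C^2$, with the form $\lambda$ and the Euclidean metric on $\xi$. Its contact volume is $\pi^2$, and $\kappa=4$. The sub-Laplacian is the round Laplacian minus the square of the unit Hopf field. The harmonic polynomials of bidegree $(j,k)$ form a space of dimension $j+k+1$, on which $-\Delta^{sR}$ has the eigenvalue
\[
(j+k)(j+k+2)-(j-k)^2=(2j+1)(2k+1)-1.
\]
Summing over positive odd integers $m,n$, we get
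\[
\operatorname{Tr}e^{t\Delta^{sR}}=e^t\sum_{m,n}\frac{m+n}{2}\,e^{-tmn}=e^t\sum_m\frac{m}{2\sinh(mt)}=\frac{\pi^2e^t}{16t^2}+O(1).
\]
The last step is Poisson summation for the Schwartz function $x/\sinh x$, whose integral over $\R$ is $\pi^2/2$. Comparison with \eqref{eq:heat} gives $4c=1$. The coefficient of $t$ inside the bracket in \eqref{eq:heat2} is therefore $\frac\pi2(\tau_0+\tau_1)$.
\end{remark}

\end{document}
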